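\documentclass[aps,prd,preprint,amsfonts,amssymb,amsmath]{revtex4-1}

\begin{document}

\title{Third-order scattering amplitudes of massive Dirac fermions in the field of a Schwarzschild black hole}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The partial wave analysis of Dirac fermions of energy $E$ scattered by a Schwarzschild black hole of mass $M$ is carried out analytically for small $ME$, with the ingoing condition imposed at the event horizon. The phase shifts keep the Dirac-Coulomb form, with renormalized parameters and an absorption factor in the $j=\frac12$ waves. They are derived through the third order in $M$, with a remainder bounded uniformly in the angular momentum. The partial wave series are then summed in terms of logarithms and dilogarithms. This gives the differential cross section through the order $M^4$ and the polarization degree through the order $M^2$, one order beyond the published Born results. Both of those results are also corrected. The horizon contributes to the leading polarization, by up to one half of the Born term, and the $M^3$ term of the cross section takes a different value, which agrees with the deflection of geodesics.
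\end{abstract}

\maketitle

\section{Introduction}

The scattering of waves by black holes is an old subject \cite{FHM}. For massless bosons the long-wavelength amplitudes are now known to high orders in the black hole mass $M$, from series solutions \cite{MST} and from Feynman diagrams or Born series \cite{Raman,CH,BDHJ,BCES}. Less is known about fermions. Unruh derived their low-energy absorption \cite{Un}, and Doran and Lasenby the first Born cross section \cite{DL}. The long-range parts of the one-loop amplitude were studied in Refs.~\cite{HR,BB}, and the static response to a massless fermion in Ref.~\cite{CHP}. The most complete analytic results we know for massive fermions are those of Dolan, Doran and Lasenby \cite{DDL}. Besides computing the phase shifts numerically, they obtained in the second Born approximation the $M^3$ term of the cross section and the term of order $M$ of the polarization. They left the gauge invariance of these two terms open.

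Cot\u aescu, Crucean and Sporea \cite{CCS} proposed a closed formula for all the phase shifts. It comes from an asymptotic form of the radial equations, with an asymptotic condition replacing the one at the horizon. This formula has the correct Newtonian limit, but its error was not estimated and its absorption differs from the numerical one \cite{DLDH}.

In this paper we solve the problem with the exact metric and the horizon condition, through the third order in $M$ and with proved error bounds. The formula of Ref.~\cite{CCS} turns out to fail at the second order, but it can be repaired by renormalizing its parameters and adding a horizon factor, Eq.~(\ref{final}). The resulting series can be summed, and they give the closed amplitudes (\ref{FG})-(\ref{G3}). To our knowledge, the third-order amplitudes and the horizon term of the polarization (\ref{pol1}) are new.

Several of our tools are classical. The transformation to Coulomb form is a truncated version of Birkhoff's reduction \cite{Bir}, and the bounds on the radial functions use a multiplier identity of Morawetz type \cite{Mor}. The summation follows Mott's treatment of Coulomb scattering \cite{Mott}, which Johnson, Weber and Mullin took to the third order \cite{JWM}.

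In the second section we write the radial problem in the isotropic chart and bring it close to a Coulomb one. The phase shifts and amplitudes are derived in the third section. The fourth one discusses the cross sections and the polarization, and the last one contains our conclusions. The estimates, sums and checks are collected in four appendices.

The units are $c=\hbar=G=1$. The fermion has mass $m\ge0$, momentum $p=\sqrt{E^2-m^2}$ and speed $v=p/E$, and we put $\epsilon=ME$. We assume that $v\ge v_0$ for some fixed $v_0>0$, and that $\epsilon$ is small enough in terms of $v_0$. Unless stated otherwise, the constants implied by $O(\cdot)$ and $\lesssim$ depend only on $v_0$. In all estimates lengths are measured in units of $1/E$.

\section{Dirac spinors in the isotropic chart}

\subsection{The radial problem and the horizon condition}

The spherical waves are labeled by $\kappa=l$ for $j=l-\frac12$ and $\kappa=-l-1$ for $j=l+\frac12$. Their radial functions satisfy \cite{CCS}
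\begin{equation}
V^2\frac{df^\pm}{dr}\pm\frac{\kappa V}{r}f^\pm=\pm(E\pm mV)f^\mp,\qquad V=\sqrt{1-\frac{2M}{r}}\,.
\end{equation}
We use the isotropic radius $\rho>M/2$, defined by $r=\rho(1+x)^2$ with $x=M/2\rho$, so that $V=(1-x)/(1+x)$. Both signs of $\kappa$ can be treated at once by setting
\begin{equation}
k=|\kappa|,\qquad \mu=-m\,{\rm sign}\,\kappa,\qquad
\Psi=\binom{u}{y}=\binom{f^+}{f^-}\ {\rm for}\ \kappa<0,\quad \binom{f^-}{-f^+}\ {\rm for}\ \kappa>0 .
\end{equation}
In terms of the Pauli matrices $\sigma_1,\sigma_3$ and $\tau=i\sigma_2$, the exact radial problem becomes
\begin{equation}\label{exact}
\Psi'={\cal A}\Psi,\qquad {\cal A}=\frac k\rho\,\sigma_3+{\cal E}\tau+{\cal M}\sigma_1,\qquad
{\cal E}=E\frac{(1+x)^3}{1-x},\quad {\cal M}=\mu(1+x)^2 .
\end{equation}
We decompose it as ${\cal A}=\sum_{i=0}^3A_i\rho^{-i}+8E\tau x^4/(1-x)$, where
\begin{equation}
A_0=E\tau+\mu\sigma_1,\quad A_1=k\sigma_3+M(2E\tau+\mu\sigma_1),\quad
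A_2=\frac{M^2}{4}(7E\tau+\mu\sigma_1),\quad A_3=M^3E\tau .
\end{equation}

Near the horizon all the terms of ${\cal A}$ except ${\cal E}\tau$ are integrable, and ${\cal E}d\rho=E\,dr_*$, where $r_*$ is the tortoise coordinate. Hence there is a unique ingoing solution, up to a factor, and it behaves as $e^{-iEr_*}(1,-i)^T$. From now on $\Psi$ denotes this solution. At infinity we normalize it by
\begin{equation}\label{asym}
\phi_\pm\equiv\frac{y}{\sqrt{E-\mu}}\pm\frac{iu}{\sqrt{E+\mu}},\qquad
\phi_+\sim S_\kappa e^{i\chi},\quad \phi_-\sim e^{-i\chi},
\end{equation}
where
\begin{equation}
\chi=p\rho+q\ln 2p\rho-\frac\pi2(k-1),\qquad q=\frac Mp(2E^2-m^2).
\end{equation}
This defines $S_\kappa=e^{2i\delta_\kappa}$. Other choices of the radial variable in $\chi$ only multiply all the $S_\kappa$ by a common phase. The conserved current $\Im(u^*y)$ is negative at the horizon. Therefore the incoming amplitude cannot vanish, and $|S_\kappa|<1$.

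\subsection{Coulomb-type solutions}

Consider the system with vector and scalar Coulomb potentials,
\begin{equation}\label{coul}
\Phi'={\cal A}_C\Phi,\qquad {\cal A}_C=A_0+\frac{K\sigma_3+\alpha\tau+\beta\sigma_1}{\rho},\qquad \alpha E-\beta\mu=pq ,
\end{equation}
and denote $\Lambda=(\alpha\mu-\beta E)/p$ and $s=\sqrt{K^2+\Lambda^2-q^2}$. In the variables (\ref{asym}) it reads
\[
\phi_\pm'=\pm i\Big(p+\frac q\rho\Big)\phi_\pm-\frac{K\pm i\Lambda}{\rho}\phi_\mp .
\]
Its real solution $\Phi=(u_C,y_C)^T$ regular at $\rho=0$ is
\begin{equation}\label{reg}
\phi_+=\phi_-^*=C\rho^se^{ip\rho}\,{}_1F_1(s-iq;2s+1;-2ip\rho),\qquad (s-iq)C=-(K+i\Lambda)C^* .
\end{equation}
We take $|C|=(2p)^se^{\pi q/2}|\Gamma(s+1+iq)|/\Gamma(2s+1)$. The asymptotic form of ${}_1F_1$ \cite{NIST} then gives $\phi_\pm\sim e^{\pm i(\chi+\delta_C)}$, with
\begin{equation}\label{SC}
S_C=e^{2i\delta_C}=(K+i\Lambda)\frac{\Gamma(s-iq)}{\Gamma(s+1+iq)}\,e^{i\pi(k-s)} .
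\end{equation}
If only $A_0$ and $A_1$ are kept in Eq.~(\ref{exact}), then $K=k$ and $\Lambda=\lambda\equiv M\mu E/p$. In that case Eq.~(\ref{SC}) is exactly the formula of Ref.~\cite{CCS}.

It is convenient to introduce the parameters
\begin{equation}
z=Mp,\quad n=M^2(4E^2-m^2),\quad b_1=M^2(7E^2-m^2),\quad b_2=M^3p(14E^2-m^2),
\end{equation}
which satisfy
\begin{equation}\label{ident}
n=q^2-\lambda^2,\qquad b_1=6qz-5z^2,\qquad b_2=qb_1-6\lambda^2z .
\end{equation}

\subsection{Reduction to the Coulomb form}

The terms $A_2$ and $A_3$ can be absorbed in the Coulomb parameters. We take the approximate spinor $T\Phi$, where
\begin{equation}
T=1+\frac{T_1}{\rho}+\frac{T_2}{\rho^2},\qquad {\cal A}_C=A_0+\frac{A_1+B}{\rho},\qquad B=[A_0,T_1].
\end{equation}
It obeys $(T\Phi)'={\cal A}\,T\Phi+R\Phi$, and the residual matrix $R=T'+T{\cal A}_C-{\cal A}T$ has no term in $1/\rho$. For $k\ge2$ we impose
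\begin{equation}\label{homol}
2T_2+k[\sigma_3,T_2]=-A_3,\qquad T_1+[A_1,T_1]=-A_2-[A_0,T_2].
\end{equation}
The commutators are $[\sigma_3,\sigma_1]=2\tau$, $[\sigma_3,\tau]=2\sigma_1$ and $[\tau,\sigma_1]=2\sigma_3$. The first equation is thus solved by $T_2=M^3E(\tau-k\sigma_1)/[2(k^2-1)]$. For $T_1=t_1\sigma_1+t_2\tau+t_3\sigma_3$ the second one becomes
\begin{eqnarray}
t_2+2kt_1-2M\mu t_3&=&-\tfrac74M^2E,\nonumber\\
t_1+2kt_2-4MEt_3&=&-\tfrac14M^2\mu,\label{sys}\\
t_3+2M(2Et_1-\mu t_2)&=&M^3E\,\frac{kE+\mu}{k^2-1}.\nonumber
\end{eqnarray}
For $k=1$ we set $T_2=0$, so that the last right-hand side is replaced by zero. The solution is
\begin{eqnarray}
&&t_1=\frac{M^2(\mu-14kE)}{4(4k^2-1)}+O\Big(\frac{\epsilon^4}{k^2}\Big),\qquad
t_2=\frac{M^2(7E-2k\mu)}{4(4k^2-1)}+O\Big(\frac{\epsilon^4}{k^2}\Big),\nonumber\\
&&2pt_3=\frac{2b_2k+5\lambda z^2}{4k^2-1}+2z\,\frac{\epsilon^2k+\lambda z}{k^2-1}+O\Big(\frac{\epsilon^5}{k^2}\Big),\label{t3}
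\end{eqnarray}
where the second term of $2pt_3$ is absent for $k=1$.

Since $B=2(Et_1-\mu t_2)\sigma_3-2t_3(E\sigma_1+\mu\tau)$, the parameter $q$ is unchanged, while
\begin{equation}\label{KL}
K=k+2(Et_1-\mu t_2),\qquad \Lambda=\lambda+2pt_3 .
\end{equation}
The first two equations (\ref{sys}) imply the exact relation
\[
4k(Et_1-\mu t_2)+4p\lambda t_3=-\tfrac12b_1-2(Et_2-\mu t_1).
\]
Inserting it in $s^2=K^2+\Lambda^2-q^2$ we find
\begin{equation}\label{sexp}
s=k-\Delta+O\Big(\frac{\epsilon^4}{k^3}\Big),\qquad \Delta=\frac n{2k}+\frac{b_1k+3\lambda z}{4k^2-1}.
\end{equation}

For $k\ge2$ the coefficient of $\rho^{-2}$ in $R$ is now $T_1B$, and that of $\rho^{-3}$ is $[T_2,A_1-k\sigma_3]+T_2B-A_2T_1$. The matrices $T_1$ and $B$ are $O(\epsilon^2/k)$ and $T_2=O(\epsilon^3/k)$. Thus for $\rho\ge M$,
\begin{eqnarray}
R&=&\epsilon^4\,O(k^{-2}\rho^{-2}+k^{-1}\rho^{-3}+\rho^{-4}),\qquad k\ge2,\label{R2}\\
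R&=&-\frac{8Ex^3}{1-x}\,\tau+\epsilon^4\,O(\rho^{-2}+\rho^{-3}),\qquad k=1.\label{R1}
\end{eqnarray}

\section{Partial wave analysis}

\subsection{Phase shifts}

The exact and approximate spinors can be compared through their Wronskian ${\cal W}=\Psi^T\tau\,T\Phi$. Since ${\cal A}$ is traceless, ${\cal W}'=\Psi^T\tau R\Phi$. The limit of ${\cal W}$ at infinity follows from Eq.~(\ref{asym}), and we obtain the exact identity
\begin{equation}\label{wr}
S_\kappa-S_C=\frac{2i}{p}\,e^{i\delta_C}\left[{\cal W}(M)+\int_M^\infty\Psi^T\tau R\,\Phi\,d\rho\right].
\end{equation}
In Appendix A we prove that there is a radius $\rho_k=c_0k$, with $c_0$ independent of $k$ and $\epsilon$, such that
\begin{eqnarray}
&&|\Psi|+|\Phi|\lesssim(e^{1/4}\rho/\rho_k)^{i}\qquad (M\le\rho\le\rho_k,\quad 0\le i\le k),\label{B1}\\
&&\int_{\rho_k}^{\rho}\big(|\Psi|^2+|\Phi|^2\big)\,d\rho'\lesssim\rho\qquad(\rho\ge\rho_k).\label{B2}
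\end{eqnarray}

Let $k\ge2$ and take $i=2$. These bounds give ${\cal W}(M)=O(\epsilon^4/k^4)$ and $\int_M^\infty|\Psi||\Phi|\rho^{-a}d\rho\lesssim k^{1-a}$ for $a=2,3,4$. Then Eqs.~(\ref{R2}) and (\ref{wr}) yield $S_\kappa-S_C=O(\epsilon^4/k^3)$.

For $k=1$ the horizon contributes at a lower order. Evaluating Eq.~(\ref{wr}) in Appendix B, we find
\begin{equation}\label{k1}
S_\kappa=S_C\left[1-\tfrac12zM(E+\mu)(1+\pi q)+2izD_1\right]+O(\epsilon^4\ln\epsilon),
\end{equation}
where $D_1$ is the first of the coefficients
\begin{equation}\label{Dk}
D_1=(\epsilon^2+\lambda z)\Big(\frac32-\gamma-\ln z\Big)+\frac{\epsilon^2-\lambda z}{4},\qquad
D_k=\frac{\epsilon^2k+\lambda z}{k^2-1}\quad(k\ge2),
\end{equation}
and $\gamma$ is Euler's constant.

Regarded as a function of $s$ and $\Lambda$, $S_C$ satisfies $\partial_s\ln S_C=O(1)$ and $\partial_\Lambda\ln S_C=i/K$. Hence the remainders in Eqs.~(\ref{t3}) and (\ref{sexp}) may be dropped, and the term $2izD_1$ may be absorbed in $\Lambda$. We arrive at our first main result,
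\begin{equation}\label{final}
S_\kappa=\eta_\kappa\,(K+i\Lambda)\frac{\Gamma(s-iq)}{\Gamma(s+1+iq)}\,e^{i\pi(k-s)}+r_\kappa ,
\end{equation}
where from now on
\begin{eqnarray}
s&=&k-\frac n{2k}-\frac{b_1k+3\lambda z}{4k^2-1},\qquad
\Lambda=\lambda+\frac{2b_2k+5\lambda z^2}{4k^2-1}+2zD_k,\nonumber\\
K&=&\sqrt{s^2+q^2-\Lambda^2},\qquad
\eta_\kappa=1-\tfrac12\delta_{k1}\,zM(E+\mu)(1+\pi q).\label{par}
\end{eqnarray}
The remainder obeys $r_\kappa=O(\epsilon^4/k^3)$ for $k\ge2$ and $r_{\pm1}=O(\epsilon^4\ln\epsilon)$. Already at the order $M^2$, the formula of Ref.~\cite{CCS} misses the last term of $s$ and the factor $\eta_{\pm1}$.

The same argument shows that, in a fixed wave, the Coulomb form holds at all orders below $M^{2k}$. Take $T=1+\sum_{i=1}^{2k-1}T_i\rho^{-i}$ and require that $R$ have no terms up to $\rho^{-2k}$. In the unknowns $T_i/M^i$ these conditions are polynomial in $ME$ and $M\mu$. At $M=0$ they reduce to linear homogeneous equations with the operators $i+k[\sigma_3,\cdot\,]$, whose eigenvalues $i$ and $i\pm2k$ do not vanish. The implicit function theorem gives an analytic solution, with $R=O(x^{2k+1})$. Equations (\ref{wr})-(\ref{B2}) then give $S_\kappa=S_C+O(\epsilon^{2k})$, with constants depending on $k$.

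\subsection{Scattering amplitudes}

The amplitude is $f+ig\,\vec\sigma\cdot\vec n$, where $\vec n$ is the unit vector along $\vec p_{in}\wedge\vec p_{out}$. For $\theta>0$,
\begin{equation}
f=\frac1{2ip}\sum_l\big[(l+1)S_{-l-1}+lS_l\big]P_l,\qquad
g=\frac{\sin\theta}{2ip}\sum_l(S_{-l-1}-S_l)P_l',
\end{equation}
where the argument of the Legendre polynomials is $\cos\theta$. These series are understood as distributions. Away from $\theta=0$ they coincide with the reduced series of Ref.~\cite{YRW}.

We denote $\xi=\sin\frac\theta2$, $\zeta=\cos\frac\theta2$, and define
\begin{equation}
\Sigma_\pm[a]=\sum_{k\ge1}a_k\pi_k^\pm,\qquad \pi_k^\pm=P_k'\mp P_{k-1}' .
\end{equation}
A superscript $\pm$ on a coefficient will denote its even or odd part in $\mu$, taken at $\mu=m$. For example, $S_k^\pm=\frac12(S_{-k}\pm S_k)$. The identities (\ref{leg}) then give
\begin{equation}
f=\zeta^2F+\xi^2G,\qquad g=\xi\zeta(G-F),\qquad ipF=\Sigma_+[S^+],\qquad ipG=\Sigma_-[S^-].
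\end{equation}
Thus $\zeta F$ and $\xi G$ are the helicity-preserving and helicity-reversing amplitudes.

In order to expand Eq.~(\ref{final}) we introduce
\[
\Gamma_k(\nu)=\frac{\Gamma(k-\nu)}{\Gamma(k+1+\nu)},\quad e^{i\varphi}=\frac{\Gamma(1-iq)}{\Gamma(1+iq)},\quad
h_k=H_{k-1}+H_k,\quad \omega_k=\psi'(k)-\frac1{2k^2},
\]
where $H_k$ are the harmonic numbers and $\psi$ is the digamma function. Through the third order we have $K=k-\Delta+n/2k$ and
\[
\frac{\Gamma(s-iq)}{\Gamma(s+1+iq)}\simeq\Gamma_k(iq)\Big(1+\frac\Delta k+2iq\Delta\omega_k\Big).
\]
Moreover, $\Gamma_k(iq)=e^{i\varphi}k^{-1}(1-iqh_k+\cdots)$. Hence, through the third order,
\begin{equation}\label{expS}
S_\kappa\simeq(k+i\lambda)\Gamma_k(iq)+e^{i\varphi}(X_k+\delta_{k1}Y),
\end{equation}
with
\begin{eqnarray}
X_k&=&\frac n{2k^2}(1-iqh_k)+\pi\Delta\Big(i+qh_k-\frac\lambda k\Big)+i\Delta\Big(2q\omega_k+\frac\lambda{k^2}\Big)+\frac{i(\Lambda-\lambda)}k,\nonumber\\
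Y&=&-\tfrac12zM(E+\mu)(1+\pi q)+\tfrac i2z^2M(2E+\mu).\nonumber
\end{eqnarray}
From here on $\lambda=MmE/p$. With the help of the identities (\ref{ident}), the even and odd parts of $X_k$ take the form
\begin{eqnarray}
X_k^+&=&\frac n{2k^2}+\pi(i+qh_k)\Big(\frac n{2k}+\frac{b_1k}{4k^2-1}\Big)-3\pi\lambda^2z\Big(\frac{4k}{4k^2-1}-\frac1k\Big)\nonumber\\
&&+\,i\left[qn\Big(\frac{\omega_k}k-\frac{h_k}{2k^2}\Big)+2qb_1\frac{k\omega_k+1}{4k^2-1}-\frac{3\lambda^2z}{k^2}+\frac{2zD_k^+}k\right],\\
X_k^-&=&\pi\lambda\left[\frac{3z(i+qh_k)-b_1}{4k^2-1}-\frac n{2k^2}\right]
+i\left[6q\lambda z\frac{\omega_k+1/k}{4k^2-1}+\frac{\lambda n}{2k^3}+\frac{2zD_k^-}k\right].
\end{eqnarray}

In Appendix C we sum all these terms and bound the contribution of the terms omitted in Eq.~(\ref{expS}). The first term of Eq.~(\ref{expS}) is summed by Eq.~(\ref{mott}). We can therefore write
\begin{equation}\label{FG}
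F=\frac{e^{i\varphi}\xi^{2iq}}{2p\,\xi^2}\,\hat F,\qquad G=\frac{e^{i\varphi}\xi^{2iq}}{2p\,\xi^2}\,\hat G,
\end{equation}
where $\hat F\simeq q-2i\xi^{2-2iq}(\Sigma_+[X^+]+Y^+)$ and $\hat G\simeq\lambda-2i\xi^{2-2iq}(\Sigma_-[X^-]+Y^-)$. The sums involve the functions
\begin{equation}
J=-2\int_0^\xi\frac{\ln t\,dt}{1-t^2}={\rm Li}_2(\xi)-{\rm Li}_2(-\xi)-\ln\xi\,\ln\frac{1+\xi}{1-\xi},\qquad
L=1-\gamma-\ln(z\xi).
\end{equation}

Inserting Eq.~(\ref{table}) and expanding $\xi^{-2iq}$, we obtain our second main result. For any $\theta_0>0$, uniformly in $\theta_0\le\theta\le\pi$ and with constants depending also on $\theta_0$,
\begin{equation}\label{hat}
\zeta\hat F=\zeta(q+F_2+F_3)+O(\epsilon^4\ln\epsilon),\qquad
\xi\hat G=\xi(\lambda+G_2+G_3)+O(\epsilon^4\ln\epsilon).
\end{equation}
The terms of second order are
\begin{equation}\label{F2}
F_2=\pi\xi\Big[\frac n{2(1+\xi)}+\frac{b_1}4\Big]+i\xi^2\Big[\frac{n\ln\xi}{\zeta^2}+z\epsilon\Big],\qquad
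G_2=\frac32\pi\lambda z\xi+izMm\,\xi^2,
\end{equation}
and those of third order are
\begin{eqnarray}
F_3&=&\frac{qn\xi^2}{\zeta^2}\Big[\frac J\xi-\frac{\pi^2}4+\frac12{\rm Li}_2(\zeta^2)+\ln^2\xi\Big]+\frac{qb_1}2\xi J-b_2\frac{\xi^2\ln\xi}{\zeta^2}\nonumber\\
&&+\,4z\epsilon^2\xi^2L+2z\epsilon\,\xi^2(z+q\ln\xi)+i\pi qz\epsilon\,\xi^2\nonumber\\
&&-\,i\pi\xi\left\{\frac{qn}{\zeta^2}\Big[\ln\frac{1+\xi}4+\xi\ln\frac{1+\xi}\xi\Big]+\frac{qb_1}2\ln\frac{1+\xi}4+\frac{b_2\xi}{2(1+\xi)}\right\},\label{F3}\\
G_3&=&\lambda\left\{3qz\xi J+\frac n2\Big[\frac{\pi^2}6-{\rm Li}_2(\zeta^2)\Big]+4z^2\xi^2L\right\}+zMm\,\xi^2(z+2q\ln\xi+i\pi q)\nonumber\\
&&-\,i\pi\lambda\left[3qz\xi\ln\frac{1+\xi}4+\frac52z^2\xi-n\ln(1+\xi)\right].\label{G3}
\end{eqnarray}

The terms containing $z\epsilon\,\xi^2$ or $zMm\,\xi^2$ come from $Y$, that is, from absorption. The function $L$ brings in the logarithm of the product of $M$ and the momentum transfer. It is the fermionic counterpart of the logarithm found at this order for scalar waves \cite{Raman}, and its additive constant is fixed by the horizon condition. Independent checks are given in Appendix D.

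\section{Cross sections and polarization}

\subsection{Forward and backward scattering}

For an unpolarized beam $d\sigma/d\Omega=\zeta^2|F|^2+\xi^2|G|^2$. Equation (\ref{hat}) gives
\begin{equation}\label{cross}
\frac{d\sigma}{d\Omega}=\frac{I_2+I_3+I_4+O(\epsilon^5\ln\epsilon)}{4p^2\xi^4},
\end{equation}
where
\begin{eqnarray}
I_2&=&q^2\zeta^2+\lambda^2\xi^2,\qquad I_3=\pi\xi\big[qn(1-\xi)+\tfrac12(qb_1-b_2\xi^2)\big],\nonumber\\
I_4&=&\zeta^2\big(|F_2|^2+2q\,\Re F_3\big)+\xi^2\big(|G_2|^2+2\lambda\,\Re G_3\big).
\end{eqnarray}
The term $I_2$ is the result of Ref.~\cite{DL}, while $I_4$ is new.

The term $I_3$ contributes $M^2\epsilon\,a_1$ to the cross section, with
\begin{equation}\label{a1}
a_1=\frac{\pi}{8v^3\xi^3}\Big[3(1+v^2)(4+v^2)-2(1+v^2)(3+v^2)\xi-v^2(13+v^2)\xi^2\Big].
\end{equation}
The coefficient given in Eq.~(17) of Ref.~\cite{DDL} is larger than this by $\pi(1+v^2)\zeta^2/(8v\xi^3)$. The forward limit provides an independent test. There $I_3\simeq2\pi q\xi\Delta_\infty$, where
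\[
\Delta_\infty=\lim_{k\to\infty}k\Delta=\tfrac34M^2(5E^2-m^2).
\]
The same constant gives the second-order deflection angle, $\pi\Delta_\infty/k^2$, and our value is the geodesic one. For $m=0$ and impact parameter $b$ this angle is $\frac{15}4\pi M^2/b^2$. The coefficient of Ref.~\cite{DDL} would require $4\pi M^2/b^2$, and the phase shifts of Ref.~\cite{CCS} give $2\pi M^2/b^2$.

In the backward direction only the helicity-reversing amplitude survives. Since $J=\pi^2/4$ at $\xi=1$, we find
\begin{eqnarray}
\frac{d\sigma}{d\Omega}\Big|_{\theta=\pi}&=&\frac{M^2(1-v^2)}{4v^4}\Big\{1+3\pi v\epsilon+\epsilon^2\Big[\pi^2\Big(2+\frac{47}{12}v^2\Big)+8v^2(1-\gamma-\ln v\epsilon)\nonumber\\
&&\hspace{25mm}+\,2v^3+v^4\Big]\Big\}+O(M^2\epsilon^3\ln\epsilon).
\end{eqnarray}
The terms $2v^3+v^4$ are due to absorption.

\subsection{Polarization degree}

An unpolarized beam acquires along $\vec n$ the polarization
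\begin{equation}\label{pol}
{\cal P}=-\frac{2\,\Im(f^*g)}{|f|^2+|g|^2}=-\sin\theta\,\frac{N_3+N_4}{I_2+I_3}+O(\epsilon^3\ln\epsilon).
\end{equation}
The estimate is uniform outside any neighborhood of the point $v=1$, $\theta=\pi$, where $I_2$ vanishes. Here $N_3$ and $N_4$ are the terms of third and fourth order in $\Im(\hat F^*\hat G)$,
\begin{eqnarray}
N_3&=&\xi^2\Big(z^2Mm-\frac{\lambda n\ln\xi}{\zeta^2}\Big),\\
N_4&=&\pi\lambda\Big\{\frac{qn}{\zeta^2}\big[(1+\xi)\ln(1+\xi)-\xi\ln4-\xi^2\ln\xi\big]-\frac52qz^2\xi\Big(1+\ln\frac{1+\xi}4\Big)\nonumber\\
&&\quad+\frac{b_2\xi^2}{2(1+\xi)}-\frac{3nz\xi^3\ln\xi}{2\zeta^2}\Big\}
+\pi zMm\,\xi^2\Big[qz+\frac{n\xi}{2(1+\xi)}+\frac{z^2\xi}4\Big].
\end{eqnarray}
At the leading order this becomes
\begin{equation}\label{pol1}
{\cal P}=\frac{2Mm\,v\,\xi^3}{\zeta}\;\frac{(3+v^2)\ln\xi-v^3\zeta^2}{(1+v^2)^2\zeta^2+(1-v^2)\xi^2}+O(\epsilon^2).
\end{equation}

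The logarithmic term is the second Born result, Eq.~(18) of Ref.~\cite{DDL}. The term $-v^3\zeta^2$ is absent there. It arises because the absorption of the $j=\frac12$ waves is of the order $M^2$, like the second Born amplitude, and interferes with the first Born one. Both terms are negative. Their ratio,
\begin{equation}
\frac{v^3\zeta^2}{(3+v^2)|\ln\xi|},
\end{equation}
increases with $\theta$ up to $2v^3/(3+v^2)$, which tends to $\frac12$ for fast fermions. It does not depend on $M$, so the horizon affects the polarization by a finite fraction however small the black hole is.

\subsection{Absorption cross section}

Since $|S_C|=1$, Eq.~(\ref{final}) gives $1-|S_{\mp1}|^2=M^2p(E\pm m)(1+\pi q)+O(\epsilon^4\ln\epsilon)$. The other waves contribute only through $r_\kappa$, and therefore
\begin{equation}
\sigma_a=\frac\pi{p^2}\sum_\kappa k\,(1-|S_\kappa|^2)=\frac{2\pi M^2}v\big[1+\pi q+O(\epsilon^2\ln\epsilon)\big].
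\end{equation}
This agrees with the expansion of Unruh's result \cite{Un}, which is a further check of Eq.~(\ref{k1}). In this regime the formula of Ref.~\cite{CCS} gives no absorption, and its authors suggested that bound states might account for the missing part. We see that at low energies the horizon condition alone supplies it, together with the inequality $|S_{-1}|<|S_1|$ for massive fermions.

\section{Concluding remarks}

We have derived the phase shifts of a Dirac fermion scattered by a Schwarzschild black hole through the order $M^3$, with an error that is summable over the partial waves. They have the form proposed in Ref.~\cite{CCS}, once the parameters are renormalized and the horizon factor is included. The two helicity amplitudes follow in closed form. They extend the analytic cross section and polarization of Ref.~\cite{DDL} by one order and correct the highest terms given there.

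The results are asymptotic for small $ME$, with the speed and the scattering angle bounded away from zero. We have not evaluated the constants in the error bounds or made a numerical comparison. The glory regime $ME\gtrsim1$ and the slow regime $v\lesssim ME$ are not covered. For the latter, Eq.~(\ref{final}) is a natural starting point, since its Coulomb factor is not expanded in $q$.

\appendix

\section{Bounds on the radial functions}

We set $E=1$, so that $M=\epsilon$. The systems (\ref{exact}) and (\ref{coul}) both have the form
\[
u'=\frac K\rho u+V_+y,\qquad y'=-\frac K\rho y-V_-u ,
\]
with $K=k+O(\epsilon^2)$. For the first one, $K=k$ and $V_\pm={\cal E}\pm{\cal M}$. In both cases, for $\rho\ge M$,
\[
V_\pm=1\pm\mu+O(\epsilon/\rho),\qquad (\rho V_\pm)'=1\pm\mu+O(\epsilon^2/\rho^2).
\]
The ratio $w=y/u$ satisfies
\begin{equation}\label{ric}
w'=-\frac{2K}\rho w-V_--V_+w^2 .
\end{equation}

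We first show that $|w|\le2$ up to $\rho=2\rho_k$. For $\Psi$, the function $\Omega=(y+iu)/(y-iu)$ vanishes at the horizon, and $|\Omega|<1$ because the current is ingoing. It obeys
\[
\Omega'=2i{\cal E}\Omega-(k/\rho-i{\cal M})+(k/\rho+i{\cal M})\Omega^2 .
\]
Hence $|\Omega|'\le4k/\rho$ for $\rho\le M$, and so
\begin{equation}\label{Om}
|\Omega|\le4k\ln(1/x).
\end{equation}
This gives $|w|\le2$ as long as $\ln(1/x)\le1/(12k)$. Beyond that point $\rho|V_\pm|\lesssim\rho+\epsilon k$. On the circle $|w|=2$, Eq.~(\ref{ric}) gives $|w|'\le-4K/\rho+|V_-|+4|V_+|$. This is negative for $\rho\le2\rho_k=2c_0k$ if $c_0$ and $\epsilon$ are small, so $w$ cannot leave the disk. The same holds for $\Phi$, which starts from $w(0)=-(\alpha-\beta)/(s+K)=O(\epsilon)$.

It follows that $(\ln|u|)'\ge k/\rho-c_1$ on $[M,2\rho_k]$, with a constant $c_1$. We decrease $c_0$ until $c_0c_1\le\frac14$. Then $|u|$ increases on this interval. For $t=\rho/\rho_k\le1$ and $0\le i\le k$,
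\begin{equation}\label{grow}
|u(\rho)|\le|u(\rho_k)|\,\big(te^{(1-t)/4}\big)^k\le|u(\rho_k)|\,(e^{1/4}t)^i ,
\end{equation}
since $te^{(1-t)/4}\le1$.

Next we consider
\[
Q=\rho(V_-|u|^2+V_+|y|^2)+2K\,\Re(u^*y),\qquad N=(1-\mu)|u|^2+(1+\mu)|y|^2 .
\]
As $v\ge v_0$, $N$ is comparable to $|u|^2+|y|^2$. The radial equations give $Q'=(\rho V_-)'|u|^2+(\rho V_+)'|y|^2$. Thus for $\rho\ge M$,
\begin{equation}\label{vir}
Q'=N\,[1+O(\epsilon^2/\rho^2)],\qquad |Q-\rho N|\le c_2kN .
\end{equation}
Our normalizations imply $\lim Q/\rho=\lim N\le1$ at infinity. If $Q$ is positive at some $\rho\ge\rho_k$, it stays positive and
\[
(\ln Q)'\ge\frac{1-O(\epsilon^2/\rho^2)}{\rho+c_2k}.
\]
Integrating to infinity gives $Q(\rho)\le c_3\rho$, which also holds trivially where $Q\le0$.

Finally, Eq.~(\ref{grow}) gives $|Q(t\rho_k)|\lesssim kt^2|u(\rho_k)|^2$, while $\int_{\rho_k}^{2\rho_k}Q'd\rho\gtrsim k|u(\rho_k)|^2$. We fix $t$ so small that the first quantity is at most half of the second. For small $\epsilon$ we have $Q'\ge N/2$ beyond $t\rho_k$. Therefore, for $\rho\ge2\rho_k$,
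\[
\frac14\int_{\rho_k}^\rho N\,d\rho'\le\frac12\int_{\rho_k}^\rho Q'\,d\rho'\le Q(\rho)\le c_3\rho .
\]
This proves Eq.~(\ref{B2}). It also gives $|u(\rho_k)|\lesssim1$, which with Eq.~(\ref{grow}) proves Eq.~(\ref{B1}).

\section{The waves with $j=\frac12$}

Here $k=1$, $E=1$ and $\rho_1=c_0$. We denote
\[
\Pi(x)=(7-\mu)x+(2-\mu)x^2+\tfrac13(1-\mu)x^3 .
\]

{\em Near the horizon}, for $\frac12\le x<1$, Eq.~(\ref{ric}) reads
\[
(\rho^2w)'=-\rho^2\big[{\cal E}(1+w^2)-{\cal M}(1-w^2)\big].
\]
By Eq.~(\ref{Om}), $w+i=O(1-x)$, so the bracket is bounded. Integration gives $w=-ix^2+O(\epsilon(1-x))$. The bracket is then $(1+x)^4(1+x^2)-\mu(1+x)^2(1+x^4)+O(\epsilon)$, and a second integration gives
\begin{equation}\label{wnear}
w=-ix^2-\tfrac12Mx^2\big[\Pi(1/x)-\Pi(x)-8\ln x\big]+O(\epsilon^2).
\end{equation}

For the Coulomb solution, Eqs.~(\ref{reg}) and (\ref{ric}) give at $\rho=M$
\begin{equation}\label{uC}
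u_C^2=(1+\mu)p^2M^2[1+\pi q+O(\epsilon^2\ln\epsilon)],\qquad
w_C=-\tfrac12M(2-\mu)-\tfrac13(1-\mu)\rho+O(\epsilon^3).
\end{equation}
Since $t_1-t_2=-\frac14M^2(7-\mu)+O(\epsilon^4)$, the components of $T\Phi$ at this point are $\tilde u=u_C[1+O(\epsilon^2)]$ and $\tilde w\tilde u$, with $\tilde w=-\frac12Mx^2\Pi(1/x)+O(\epsilon^3)$. Comparing with Eq.~(\ref{wnear}) at $x=\frac12$ we obtain
\begin{equation}\label{dw}
\tilde w-w=\frac i4(1-iI)+O(\epsilon^2),\qquad
I=-\frac M2\big[\Pi(\tfrac12)-8\ln2\big]=\int_M^\infty V_+x^2d\rho .
\end{equation}
The last equality follows by direct integration, with $V_+={\cal E}+{\cal M}$.

{\em For $\rho\ge\rho_1$}, Eq.~(\ref{vir}) gives $(Q/\rho)'=O(N/\rho^2)$ for every solution. Thus the propagators of both systems are uniformly bounded there. Equations (\ref{R1}), (\ref{wr})-(\ref{B2}) show that $S_\kappa-S_C=O(\epsilon^2)$. The difference $\Psi-e^{i\delta_C}T\Phi$ therefore has asymptotic amplitude $O(\epsilon^2)$, and it solves Eq.~(\ref{exact}) with a source $O(\epsilon^3/\rho^2)$. Hence $\Psi=e^{i\delta_C}\Phi+O(\epsilon^2)$ in this region.

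{\em For $M\le\rho\le\rho_1$} we have $w_C=O(\rho)$, and the functions $V_\pm$ of the two systems differ by $O(x^2)$. Subtracting the two equations (\ref{ric}) gives
\[
[\rho^2(w-w_C)]'=O(\epsilon^2)+O(1)\,\rho^2(w-w_C).
\]
By Gronwall's inequality and Eq.~(\ref{wnear}), $w-w_C=-ix^2+O(\epsilon^2/\rho)$. Consequently $[\ln(u/u_C)]'=-iV_+x^2+O(\epsilon^2/\rho)$. Integrating inwards from $\rho_1$ we find $u=e^{i\delta_C}u_C[1+O(\epsilon)]$ on the whole interval and, more precisely,
\[
u(M)=e^{i\delta_C}u_C(M)\,[1+iI+O(\epsilon^2\ln\epsilon)].
\]
In ${\cal W}=u\tilde u(\tilde w-w)$ the terms in $I$ cancel, and Eq.~(\ref{uC}) gives
\begin{equation}\label{WM}
{\cal W}(M)=\tfrac i4e^{i\delta_C}(1+\mu)p^2M^2(1+\pi q)+O(\epsilon^4\ln\epsilon).
\end{equation}

It remains to evaluate the integral in Eq.~(\ref{wr}). Let $\Phi_0$ be the free solution, for which
\[
|\Phi_0|^2=(p\rho)^2\big[(1+\mu)j_0^2(p\rho)+(1-\mu)j_1^2(p\rho)\big].
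\]
On $[M,\rho_1]$, the above estimates and Eq.~(\ref{reg}) give $\Psi^T\Phi=e^{i\delta_C}|\Phi_0|^2[1+O(\epsilon)]$. Beyond $\rho_1$, variation of constants gives $\Psi^T\Phi=e^{i\delta_C}|\Phi_0|^2+O(\epsilon\ln(2+\rho))$. By Eq.~(\ref{R1}), the integral is therefore $e^{i\delta_C}$ times
\[
\int_M^\infty\Big(8x^3+\frac{8x^4}{1-x}\Big)|\Phi_0|^2d\rho
=M^3p^2\Big[(1+\mu)\Big(\frac32-\gamma-\ln2z\Big)+\frac{1-\mu}4+(1+\mu)\ln2\Big],
\]
up to $O(\epsilon^4\ln\epsilon)$. Here we used $\int_z^\infty j_0^2\,dt/t=\frac32-\gamma-\ln2z+O(z^2)$ and $\int_0^\infty j_1^2\,dt/t=\frac14$. The term in $\ln2$ comes from $8x^4/(1-x)$, where $|\Phi_0|^2$ can be replaced by $(1+\mu)p^2\rho^2$. The right-hand side equals $pzD_1$. Together with Eq.~(\ref{WM}), this proves Eq.~(\ref{k1}).

\section{Legendre sums}

The recurrence relations of the Legendre polynomials give
\begin{equation}\label{leg}
2\zeta^2\pi_k^+=k(P_{k-1}+P_k),\quad 2\xi^2\pi_k^-=k(P_{k-1}-P_k),\quad \pi_{k+1}^\pm\pm\pi_k^\pm=(2k+1)P_k .
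\end{equation}
Differentiating the first two we obtain
\begin{equation}\label{ladder}
\Sigma_+[ka]=\frac{d}{d\xi^2}\big(\xi^2\Sigma_-[a]\big),\qquad \Sigma_-[ka]=-\frac{d}{d\xi^2}\big(\zeta^2\Sigma_+[a]\big).
\end{equation}
The standard expansion $\sum_l[\Gamma_l(\nu)+\Gamma_{l+1}(\nu)]P_l=\xi^{2\nu}\Gamma(-\nu)/\Gamma(1+\nu)$ yields Mott's sums,
\begin{equation}\label{mott}
\Sigma_-[\Gamma_k(\nu)]=\frac{\Gamma(1-\nu)}{2\Gamma(1+\nu)}\,\xi^{2\nu-2},\qquad \Sigma_+[k\Gamma_k(\nu)]=\nu\,\Sigma_-[\Gamma_k(\nu)].
\end{equation}

Integrating the generating function $\sum t^lP_l=1/U$, where $U^2=1-2t\cos\theta+t^2$, gives
\begin{eqnarray}
&&\sum_{l\ge0}P_l=\frac1{2\xi},\qquad\sum_{l\ge0}\frac{P_l}{l+1}=\ln\frac{1+\xi}\xi,\qquad\sum_{l\ge1}\frac{P_l}l=-\ln(\xi+\xi^2),\nonumber\\
&&\sum_{l\ge0}H_lP_l=\int_0^1\frac{dt}{1-t}\Big(\frac1{2\xi}-\frac1U\Big)=\frac1{2\xi}\ln\frac{1+\xi}{4\xi},\label{basic}\\
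&&\sum_{l\ge0}\psi'(l+1)P_l=-\int_0^1\frac{\ln t\,dt}{(1-t)U}=\frac J{2\xi}.\nonumber
\end{eqnarray}
In the last two integrals we put $\sinh\phi=\xi(1+t)/[\zeta(1-t)]$, so that $dt/[(1-t)U]=d\phi/2\xi$. Then $t=\tanh\frac{\phi-\phi_0}2/\tanh\frac{\phi+\phi_0}2$, with $\tanh\phi_0=\xi$. The last integral becomes $\frac1{2\xi}\int_0^{2\phi_0}\ln\coth\frac\phi2\,d\phi=J/2\xi$.

With $\ell=\ln[(1+\xi)/4\xi]$, the sums needed in Sec.~III\,B are
\begin{equation}\label{table}
\begin{array}{c|c||c|c}
a_k&\Sigma_+[a]&a_k&\Sigma_-[a]\\ \hline
1/k&1/[2\xi(1+\xi)]&1/k^2&\ln(1+\xi)/\xi^2\\
1/k^2&-\ln\xi/\zeta^2&1/k^3&[\pi^2/6-{\rm Li}_2(\zeta^2)]/2\xi^2\\
h_k/k&[\ell/\xi+\ln(1+\xi)]/\zeta^2&&\\
h_k/k^2&\ln^2\xi/\zeta^2&&\\
\omega_k/k&[J/\xi-\pi^2/4+\frac12{\rm Li}_2(\zeta^2)]/2\zeta^2&&\\
k/(4k^2-1)&1/8\xi&1/(4k^2-1)&1/4\xi\\
kh_k/(4k^2-1)&\ell/4\xi+1/[4(1+\xi)]&h_k/(4k^2-1)&(1+\ell)/2\xi\\
(k\omega_k+1)/(4k^2-1)&J/8\xi-\ln\xi/4\zeta^2&(\omega_k+1/k)/(4k^2-1)&J/4\xi\\
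D_k^+/k&\epsilon^2L&D_k^-/k&\lambda zL
\end{array}
\end{equation}

The entries for $1/k$, $1/k^2$ and $h_k/k$ follow at once from Eqs.~(\ref{leg}) and (\ref{basic}). The entry for $1/k^3$ follows by integrating Eq.~(\ref{ladder}) from $\xi=0$. It is equivalent to
\[
\sum_{l\ge1}\big[l^{-2}-(l+1)^{-2}\big]P_l={\rm Li}_2(\zeta^2)+1-\frac{\pi^2}6,
\]
which, with Eq.~(\ref{basic}), gives the entry for $\omega_k/k$.

The term linear in $\nu$ in Eq.~(\ref{mott}) gives $\Sigma_-[h_k/k]=-\ln\xi/\xi^2$. Integrating Eq.~(\ref{ladder}) from $\xi=1$ then gives the entry for $h_k/k^2$. The sixth row is Eq.~(\ref{mott}) at $\nu=\frac12$. Removing the term $k=1$ in Eq.~(\ref{mott}) and letting $\nu\to1$ gives
\[
\sum_{k\ge2}\frac{\pi_k^+}{k^2-1}=-\ln\xi-\frac34,\qquad\sum_{k\ge2}\frac{\pi_k^-}{k(k^2-1)}=-\ln\xi-\frac14 ,
\]
and adding $D_1^\pm$ yields the last row.

For the seventh and eighth rows we use partial fractions, with $\pi_0^-=0$,
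\[
\Sigma_-\Big[\frac{a_k}{4k^2-1}\Big]=\frac12\sum_{l\ge0}\frac{a_{l+1}\pi_{l+1}^--a_l\pi_l^-}{2l+1}.
\]
If $a_k=\omega_k+1/k$, the summand is $\psi'(l+1)P_l+\pi_{l+1}^-/2(l+1)^2-\pi_l^-/2l^2$, and the last two terms telescope. If $a_k=h_k$, it is $1$ for $l=0$ and $2H_lP_l+2\zeta^2P_l'/l(l+1)$ for $l\ge1$. In both cases Eq.~(\ref{basic}) gives the right-hand entry, and Eq.~(\ref{ladder}) then gives the left-hand one.

Finally we bound the omitted terms. The inequalities $|P_l|\le1$ and $|\sin\theta\,P_l'|\le l$, with Eq.~(\ref{leg}), give $|\zeta\pi_k^+|\le2k$ and $|\xi\pi_k^-|\le2k$. Hence $r_\kappa$ contributes $O(\epsilon^4\ln\epsilon)$ to $\zeta\Sigma_+$ and $\xi\Sigma_-$.

Let $a_k$ be the difference between the explicit part of Eq.~(\ref{final}) and Eq.~(\ref{expS}). It is $O(\epsilon^4\ln\epsilon)$ for $k=1$. For $k\ge2$ it extends to a function holomorphic in $k$, for $\Re k>\frac32$ and $|\arg k|<\frac\pi4$, and in $\epsilon$, on a fixed disk where $|q|\le\frac12$. By Stirling's formula it is $O(|k|)$ there, and it vanishes to the fourth order at $\epsilon=0$. Cauchy's estimates then give $\partial_k^ia_k=O(\epsilon^4k^{1-i})$ for each fixed $i$. On the other hand, Eq.~(\ref{leg}) implies $2\xi^2\Sigma_\pm[a]=\Sigma_\pm[\tilde a]$, where
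\[
\tilde a_k=\frac{k-1}{2k-1}(a_k-a_{k-1})+\frac{k+1}{2k+1}(a_k-a_{k+1})+\frac{1\mp1}{4k^2-1}\,a_k .
\]
This is the reduction of Ref.~\cite{YRW}, and it lowers the order in $k$ of such a sequence by two. After two steps the coefficients are $O(\epsilon^4k^{-3})$, apart from the logarithm in the first few. The series then converge absolutely, which proves the error bound in Eq.~(\ref{hat}).

\section{Classical, massless and Coulomb limits}

At each order in $M$, let us keep the leading term at large $k$ in the phase of Eq.~(\ref{final}). This gives
\[
2\delta\simeq-2q\ln k+\frac{\pi\Delta_\infty}k+\frac{2q\Delta_\infty-\frac13q^3+\frac12b_2+2z\epsilon^2}{k^2}.
\]
The deflection angle $-2\partial_k\delta$ is therefore
\[
\frac{2M(2E^2-m^2)}{pk}+\frac{3\pi M^2(5E^2-m^2)}{4k^2}+\frac{2M^3(64E^6-120E^4m^2+60E^2m^4-5m^6)}{3p^3k^3}.
\]
This is the known expansion for a Schwarzschild geodesic of angular momentum $k$ \cite{Dam}.

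For $m=0$ we have $G=0$, as required by helicity conservation, and
\[
\Delta=\frac{(15k^2-2)\,\epsilon^2}{k(4k^2-1)}.
\]
For $k\ge2$ this is the second-order shift of the renormalized angular momentum of Ref.~\cite{MST}, evaluated for spin $\frac12$.

If we drop $b_1$, $b_2$ and all the terms containing $z$, our amplitudes become the expansion of the Dirac-Coulomb ones \cite{Mott,JWM}, with $q=Z\alpha E/p$, $\lambda=Z\alpha m/p$ and $n=(Z\alpha)^2$. Then $I_3$ gives the familiar correction $\pi Z\alpha v\,\xi(1-\xi)$ to the Mott factor $1-v^2\xi^2$, and $N_3$ gives Mott's polarization.

\end{document}
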